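\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title{Superscaled inhomogeneous nonlinear Schr\"odinger equations via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Gloss, Perera and Ribeiro for stationary inhomogeneous nonlinear Schr\"odinger equations with competing singular nonlinearities and a subcritical superscaled term that need not be odd. The original proof uses nonlinear eigenvalues built from the Fadell--Rabinowitz cohomological index, a Pohozaev identity and, at resonance, critical groups. We replace these by the Borsuk--Ulam theorem and the classical minimax principle. One argument covers every real value of the parameter, and it gives a radial solution with positive energy even when the parameter is an eigenvalue. The companion multiplicity theorem for odd nonlinearities follows in a few more lines.

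\bigskip
\noindent\textbf{Keywords:} inhomogeneous nonlinear Schr\"odinger equations; scaling; linking; Borsuk--Ulam theorem.

\medskip
\noindent\textbf{MSC 2020:} \textit{Primary:} 35J20, 35J60; \textit{Secondary:} 35Q55, 58E05.
\end{abstract}

\tableofcontents

\section{Introduction}

Schr\"odinger equations with spatially weighted nonlinearities describe waves in nonuniform media, such as a laser beam crossing a plasma. When focusing and defocusing terms are both present, the time-independent solutions satisfy elliptic equations like
\begin{equation}\label{problem}
-\Delta u+\frac{|u|^{q-2}u}{|x|^b}=\lambda\frac{|u|^{p-2}u}{|x|^a}+\frac{h(u)}{|x|^\eta}\qquad\text{in }\R^N.
\end{equation}
For a suitable exponent $a$, the equation with $h=0$ is invariant under a group of dilations and can be read as a nonlinear eigenvalue problem. For large $\lambda$ the origin is not a local minimum of the energy, and if $h$ is not odd the energy is not even. So neither the mountain pass theorem nor its symmetric version applies directly.

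Mercuri and Perera \cite{MP} built a critical point theory for such scaled equations on the cohomological index of Fadell and Rabinowitz \cite{FR}. Using it, Gloss, Perera and Ribeiro \cite[Theorem 1.1]{GPR} proved that \eqref{problem} has a nontrivial solution for every $\lambda\in\R$, and a solution with positive energy if $\lambda$ is not an eigenvalue. They obtain compact embeddings from Caffarelli--Kohn--Nirenberg inequalities \cite{CKN,MN}, prove a regularity result and a Pohozaev identity, and construct a sequence of eigenvalues whose sublevel sets have known index. They then apply a scaled linking theorem away from the spectrum, and a critical group argument based on local linking at resonance.

The other work on scaled equations that we know of, including \cite{MMP,P,PS}, also rests on this index. Cohomological linking for all values of the parameter goes back to Degiovanni and Lancelotti \cite{DL} for the $p$-Laplacian. Perera and Silva \cite{PS} gave a scaled version for equations with an additional small subscaled term.

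Our purpose is to prove the theorem of \cite{GPR} without eigenvalues, index theory or cohomology. For $0\le\nu<2$ put $2^*_\nu=2(N-\nu)/(N-2)$ if $N\ge3$, and $2^*_\nu=\infty$ if $N=2$. As in \cite{GPR}, the standing hypothesis is
\begin{equation}\tag{$\mathcal H$}\label{H}
N\ge2,\qquad 0\le b<2<p<q<2^*_b,\qquad a=2-\delta(p-2),\quad\text{where }\ \delta=\frac{2-b}{q-2}.
\end{equation}
In particular $b<a<2$. We also set
\[
\kappa=\frac{2N-2-b}{q+2},\qquad \ell(\nu,s)=s\delta+\nu-N,\qquad \ell=2\delta+2-N=\ell(b,q)=\ell(a,p).
\]
Clearing denominators in $q<2^*_b$ gives
\begin{equation}\label{order}
\frac{N-2}{2}<\kappa<\delta,\qquad\text{and hence}\qquad \ell>0.
\end{equation}

\subsection{Variational framework}

Write $L^s_\nu=L^s(\R^N;|x|^{-\nu}dx)$. The energy space of \cite{GPR} is
\[
E^q_b=\{u\in L^q_b:|\nabla u|\in L^2(\R^N)\},\qquad \|u\|^2=\|\nabla u\|_2^2+\|u\|_{L^q_b}^2.
\]
A \emph{solution} of \eqref{problem} is a function $u\in E^q_b$ for which the right-hand side is locally integrable and the equation holds in the sense of distributions.

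We work in the subspace $E$ of radial functions of $E^q_b$. It is a reflexive Banach space, since $u\mapsto(u,\nabla u)$ identifies it with a closed subspace of $L^q_b\times L^2(\R^N)^N$. With $H(t)=\int_0^th(s)\,ds$, define
\[
I(u)=\frac12\|\nabla u\|_2^2+\frac1q\|u\|_{L^q_b}^q,\qquad
J(u)=\frac1p\|u\|_{L^p_a}^p,\qquad
K(u)=\int_{\R^N}\frac{H(u)}{|x|^\eta}\,dx,
\]
and
\[
\Phi_\lambda=I-\lambda J,\qquad \Phi=\Phi_\lambda-K.
\]
The \emph{energy} of $u$ is $\Phi(u)$. Note that $qI(u)\ge\|u\|^2-1$, so $I$ has bounded sublevel sets.

\subsection{Main theorems}

We assume that $h:\R\to\R$ is continuous and that, for some $c,c_1,c_2>0$,
\begin{equation}\label{AR}
|h(t)|\le c_1|t|^{r_1-1}+c_2|t|^{r_2-1},\qquad c|t|^r\le rH(t)\le h(t)t\qquad\text{for all }t\in\R,
\end{equation}
where
\begin{equation}\label{exponents}
0\le\eta<2,\qquad r>q,\qquad q+\max\Big\{\frac{b-\eta}{\delta},\frac{b-\eta}{\kappa}\Big\}<r_1,r_2<2^*_\eta.
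\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H}, \eqref{AR} and \eqref{exponents}. For every $\lambda\in\R$, problem \eqref{problem} has a radial solution $u$ with $\Phi(u)>0$. In particular, $u\ne0$.
\end{theorem}

\begin{theorem}\label{multi}
If in addition $h$ is odd, then for every $\lambda\in\R$ problem \eqref{problem} has radial solutions $u_n$ with $\Phi(u_n)\nearrow\infty$.
\end{theorem}

\begin{remark}\upshape
These statements contain \cite[Theorems 1.1 and 1.2]{GPR}. Those theorems assume \eqref{H}, \eqref{AR}, $r>q$, $r_i<2^*_\eta$ and $0<\eta<N-q(N-2)/2$, so that $\eta<2$. They also assume that the pairs $(\eta,r_i)$ are \emph{superscaled}, meaning $\ell(\eta,r_i)>\ell$, or equivalently $r_i>q+(b-\eta)/\delta$. If $\eta\ge b$, this is the lower bound in \eqref{exponents}, since $\kappa<\delta$. The case $\eta<b$ is allowed there only for $N\ge3$, under the condition
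\[
r_i>q+(b-\eta)\,\frac{2N-q(N-2)}{b(N-2)}.
\]
Since $q<2^*_b$, the last fraction exceeds $2/(N-2)$, which exceeds $1/\kappa$ by \eqref{order}. So \eqref{exponents} holds again.

The radial version \cite[Theorem 5.2]{GPR} is also included, because its lower bound for $\eta<b$ is exactly $q+(b-\eta)/\kappa$. The theorems of \cite{GPR} on critical and subscaled nonlinearities concern other equations and are not treated here.
\end{remark}

The idea is as follows. We attach to the even functional $\Phi_\lambda$ numbers $\beta_k\ge0$, by minimizing its maximum over odd maps of $k$-dimensional domains. The Borsuk--Ulam theorem gives a $k$ with $\beta_k=0<\beta_{k+1}$. Over an almost optimal map for $\beta_k$ we build a cylinder, on whose boundary $\Phi$ is as small as we like. Any filling of the cylinder, once reflected and rescaled, competes for $\beta_{k+1}$. It therefore reaches a fixed positive level of $\Phi$.

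Extending an odd map to a half-space of one more dimension and then reflecting it is a known device. We take it from the work of Rabinowitz on perturbed symmetric functionals \cite{R82}; see also Bahri and Berestycki \cite{BB} and, for the $p$-Laplacian, Dr\'abek and Robinson \cite{DR}. Replacing rays by orbits of the scaling is the idea of \cite{MP}. Our contribution is to combine the two through the numbers $\beta_k$. These need not be attained, nor related to eigenvalues, so resonance requires no separate treatment.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} proves the compact embeddings and two consequences of them. Section~\ref{sec:link} contains the linking construction. Section~\ref{sec:proofs} checks the Palais--Smale condition and concludes. Apart from standard functional analysis, we quote only three textbook theorems, stated below as Propositions~\ref{BU}, \ref{minimax} and \ref{SMP}. The last one is needed only for Theorem~\ref{multi}.

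\section{Preliminaries}\label{sec:prelim}

From now on \eqref{H}, \eqref{AR} and \eqref{exponents} are in force and $\lambda\in\R$ is fixed.

\subsection{Embeddings in weighted Lebesgue spaces}

The embeddings we need are known \cite{GPR,MN}. For radial functions they have a direct proof along the lines of Strauss \cite{S}; see also \cite{SWW}.

Regard $u\in E$ as a locally absolutely continuous function of $\tau=|x|>0$. Since $u\in L^q_b$ and $b<N$, we have $\liminf_{\tau\to\infty}|u(\tau)|=0$. For $R>0$, the Cauchy--Schwarz inequality then gives
\[
|u(R)|^{1+q/2}\le\Big(1+\frac q2\Big)\int_R^\infty|u|^{q/2}|u'|\,d\tau\le CR^{-(N-1-b/2)}\|u\|_{L^q_b}^{q/2}\|\nabla u\|_2.
\]
Hence
\begin{equation}\label{decay}
|u(R)|\le C\|u\|R^{-\kappa}.
\end{equation}

\begin{lemma}\label{emb}
Let $0\le\nu<2$, $1<s<2^*_\nu$ and $\ell(\nu,s)\ge\ell$. If $s\ge q$, assume also that $\kappa(s-q)>b-\nu$. Then $E$ embeds compactly in $L^s_\nu$.
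\end{lemma}

\begin{proof}
Choose $\sigma<2^*_0$ with $s<\sigma(N-\nu)/N$. On a ball $B_R$, restriction maps $E$ continuously into $H^1(B_R)$, hence compactly into $L^\sigma(B_R)$. The latter space embeds in $L^s(B_R;|x|^{-\nu}dx)$ by H\"older's inequality, because $\nu\sigma/(\sigma-s)<N$.

It remains to show that the tails are uniformly small on bounded sets. If $s\ge q$, then \eqref{decay} gives
\[
\int_{|x|>R}\frac{|u|^s}{|x|^\nu}\,dx=\int_{|x|>R}\frac{|u|^q}{|x|^b}\,|u|^{s-q}|x|^{b-\nu}\,dx\le C\|u\|^sR^{\,b-\nu-\kappa(s-q)}.
\]
If $s<q$, then H\"older's inequality gives
\[
\int_{|x|>R}\frac{|u|^s}{|x|^\nu}\,dx\le\|u\|^s\Big(\int_{|x|>R}\frac{dx}{|x|^\mu}\Big)^{1-s/q},\qquad \mu=b+q\,\frac{\nu-b}{q-s}.
\]
Here $\ell(\nu,s)\ge\ell$ means $\nu-b\ge\delta(q-s)$, so $\mu\ge b+q\delta=N+\ell>N$. In both cases the factor multiplying $\|u\|^s$ tends to $0$ as $R\to\infty$.
\end{proof}

The lemma applies to $(\nu,s)=(a,p)$, where $p<2^*_a$ because $N-a-p(N-2)/2=(p-2)\ell/2>0$. By \eqref{exponents} it applies to $(\eta,r_1)$ and $(\eta,r_2)$; note that $r_i>q+(b-2)/\delta=2$. Letting $t\to0$ and $t\to\infty$ in $c|t|^r\le c_1|t|^{r_1}+c_2|t|^{r_2}$ shows that $r$ lies between $r_1$ and $r_2$. So the lemma applies to $(\eta,r)$ as well.

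Split $h=h_1+h_2$ with $h_i$ continuous and $|h_i(t)|\le c_i|t|^{r_i-1}$. The usual continuity of superposition operators now shows that $I,J,K\in C^1(E,\R)$, and that
\begin{equation}\label{weak}
J,\ K,\ J',\ K'\ \text{ map weakly convergent sequences to strongly convergent ones.}
\end{equation}

\emph{Critical points of $\Phi$ on $E$ are solutions of \eqref{problem}.} Indeed, the nonlinear terms are locally integrable by H\"older's inequality. For radial $u$, the weak form of \eqref{problem} does not change when a test function $v\in C_c^\infty(\R^N)$ is replaced by its average over rotations, and this average belongs to $E$.

\subsection{Scaling and two consequences of compactness}

For $t>0$ let $u_t(x)=t^\delta u(tx)$. The map $(u,t)\mapsto u_t$ is linear in $u$. It is continuous on $E\times(0,\infty)$, as one sees by applying the continuity of dilations in Lebesgue spaces to $\nabla u$ and $|x|^{-b/q}u$. A change of variables and \eqref{AR} give
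\begin{equation}\label{scale}
I(u_t)=t^\ell I(u),\qquad J(u_t)=t^\ell J(u),
\end{equation}
\begin{equation}\label{scaleK}
\frac cr\,t^{\ell_0}\|u\|_{L^r_\eta}^r\le K(u_t)\le\frac1r\sum_{i=1}^2c_it^{\ell_i}\|u\|_{L^{r_i}_\eta}^{r_i},
\end{equation}
where $\ell_0=\ell(\eta,r)$, $\ell_1=\ell(\eta,r_1)$ and $\ell_2=\ell(\eta,r_2)$ are all larger than $\ell$.

Enumerate the positive rationals as $\tau_1,\tau_2,\dots$ and let $\pi_n(u)=(u(\tau_1),\dots,u(\tau_n))$. By \eqref{decay}, $\pi_n:E\to\R^n$ is a bounded linear map.

\begin{lemma}\label{codim}
For each $R>0$,
\[
\sup\{|\lambda|J(u)+K(u):\pi_n(u)=0,\ \|u\|\le R\}\to0\qquad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Let $(u_n)$ be bounded with $\pi_n(u_n)=0$. The weak limit of any subsequence vanishes at every $\tau_j$, so it is $0$. Hence $u_n\rightharpoonup0$, and \eqref{weak} applies.
\end{proof}

The next estimate is used both for the linking and for the Palais--Smale condition. Put
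\[
\theta=\frac{r-q}{2(r-p)}\in\Big(0,\frac12\Big).
\]

\begin{lemma}\label{cone}
There is $m>0$ such that $K(u)\ge mI(u)^{\ell_0/\ell}$ whenever $\lambda J(u)\ge\theta I(u)$.
\end{lemma}

\begin{proof}
On the bounded set $A=\{v\in E:I(v)=1,\ \lambda J(v)\ge\theta\}$ the norm $\|v\|_{L^r_\eta}$ is bounded away from $0$. Otherwise a sequence in $A$ would converge weakly to $0$, and $J$ would tend to $0$ along it. By \eqref{scale}, every $u\ne0$ with $\lambda J(u)\ge\theta I(u)$ equals $v_t$ with $v\in A$ and $t=I(u)^{1/\ell}$. Now use \eqref{scaleK}.
\end{proof}

\section{Scaled linking on $E$}\label{sec:link}

Our only topological tool is the following.

\begin{proposition}[Borsuk--Ulam; see {\cite[Appendix D]{W}}]\label{BU}
If $\Omega$ is a bounded open symmetric neighborhood of $0$ in $\R^{n+1}$, then every odd continuous map $\partial\Omega\to\R^n$ has a zero.
\end{proposition}

\begin{definition}\upshape
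For $k\ge0$, let $\mathcal G_k$ be the class of odd continuous maps $g:\overline\Omega\to E$ such that
\[
I\circ g\le1\ \text{ on }\overline\Omega,\qquad I\circ g=1\ \text{ on }\partial\Omega.
\]
Here $\Omega$, which may depend on $g$, is a bounded open symmetric neighborhood of $0$ in $\R^k$. Set
\[
\beta_k=\inf_{g\in\mathcal G_k}\ \max_{y\in\overline\Omega}\ \Phi_\lambda(g(y)).
\]
\end{definition}

The class is nonempty: restrict a linear injection $L:\R^k\to E$ to $\{I\circ L\le1\}$. For $k=0$ we have $\Omega=\{0\}$ and $\partial\Omega=\emptyset$.

\begin{lemma}\label{gap}
There is $k\ge0$ such that $\beta_k=0<\beta_{k+1}$.
\end{lemma}

\begin{proof}
Odd maps vanish at $0$, so $\beta_k\ge0$ for all $k$, and $\beta_0=0$. It therefore suffices to find one positive term.

By Lemma~\ref{codim} there is $n$ such that $\Phi_\lambda(u)\ge1/2$ whenever $I(u)=1$ and $\pi_n(u)=0$. For each $g\in\mathcal G_{n+1}$, the map $\pi_n\circ g$ has a zero on $\partial\Omega$ by Proposition~\ref{BU}. Hence $\beta_{n+1}\ge1/2$.
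\end{proof}

\begin{proposition}\label{link}
There are compact sets $X_0\subset X$ in a Euclidean space, a map $\gamma_0\in C(X,E)$ and $\alpha>0$ such that
\[
\max_{X_0}\Phi\circ\gamma_0<\alpha\le\max_X\Phi\circ\gamma
\]
for every $\gamma\in C(X,E)$ that agrees with $\gamma_0$ on $X_0$.
\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{gap}.

\medskip\noindent\textbf{Step 1: the level $\alpha$.}
Since $\ell_1,\ell_2>\ell$, by \eqref{scaleK} there is $\rho\in(0,1)$ such that $K(u_\rho)\le\rho^\ell\beta_{k+1}/2$ whenever $I(u)\le1$. Put $\alpha=\rho^\ell\beta_{k+1}/2$. By \eqref{scale},
\begin{equation}\label{high}
\Phi(u_\rho)\ge\alpha\qquad\text{if }I(u)\le1\text{ and }\Phi_\lambda(u)\ge\beta_{k+1}.
\end{equation}

\medskip\noindent\textbf{Step 2: the cylinder.}
Since $\beta_k=0$, there is $g:\overline\Omega\to E$ in $\mathcal G_k$ with
\[
\Phi_\lambda\circ g\le\min\{\alpha/2,\ m,\ 1/2\}.
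\]
For $y\in\partial\Omega$ we have $I(g(y))=1$ and hence $\lambda J(g(y))\ge1/2>\theta$. By \eqref{scale}, Lemma~\ref{cone} applies to every $g(y)_t$, and it gives
\begin{equation}\label{side}
\Phi(g(y)_t)\le mt^\ell-mt^{\ell_0}\le0\qquad\text{for }y\in\partial\Omega,\ t\ge1.
\end{equation}

The set $\{sg(y):s\in\R,\ y\in\overline\Omega\}$ is a countable union of compact sets. As $E$ is infinite dimensional, Baire's theorem provides $e\in E$ outside it. Then the compact set
\[
Z=\big\{g(y)+se:(y,s)\in(\partial\Omega\times[0,1])\cup(\overline\Omega\times\{1\})\big\}
\]
does not contain $0$. So $I$ and $\|\cdot\|_{L^r_\eta}$ have positive minima on $Z$. By \eqref{scale}, \eqref{scaleK} and $\ell_0>\ell$, there is $T\ge1$ such that
\begin{equation}\label{top}
I(u_T)\ge1\quad\text{and}\quad\Phi(u_T)\le0\qquad\text{for all }u\in Z.
\end{equation}

Let $X=\overline\Omega\times[0,2]$. Denote its side and top by
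\[
\Sigma=(\partial\Omega\times[0,2])\cup(\overline\Omega\times\{2\}),
\]
and let $X_0=(\overline\Omega\times\{0\})\cup\Sigma$. Define $\gamma_0\in C(X,E)$ by
\[
\gamma_0(y,z)=\begin{cases}g(y)_{T^z},&0\le z\le1,\\[2pt] \big(g(y)+(z-1)e\big)_T,&1\le z\le2.\end{cases}
\]
By \eqref{scale}, \eqref{side} and \eqref{top}, we have $I\circ\gamma_0\ge1$ and $\Phi\circ\gamma_0\le0$ on $\Sigma$. On the base, $\gamma_0(y,0)=g(y)$ and $\Phi(g(y))\le\Phi_\lambda(g(y))\le\alpha/2$, because $K\ge0$. This proves the first inequality.

\medskip\noindent\textbf{Step 3: reflection.}
Let $\gamma\in C(X,E)$ agree with $\gamma_0$ on $X_0$. Since $\gamma(\cdot,0)=g$ is odd, the formula $\gamma(-w)=-\gamma(w)$ extends $\gamma$ to an odd continuous map on $\overline\Omega\times[-2,2]$. On $\Sigma\cup(-\Sigma)$, which is the boundary of $\Omega\times(-2,2)$, we have $I\circ\gamma\ge1>\rho^\ell$. Therefore
\[
\Omega'=\{w\in\Omega\times(-2,2):I(\gamma(w))<\rho^\ell\}
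\]
is a bounded open symmetric neighborhood of $0$ in $\R^{k+1}$, and $I\circ\gamma=\rho^\ell$ on $\partial\Omega'$. By \eqref{scale}, the map $w\mapsto\gamma(w)_{1/\rho}$ on $\overline{\Omega'}$ belongs to $\mathcal G_{k+1}$.

So there is $w\in\overline{\Omega'}$ such that $u=\gamma(w)_{1/\rho}$ satisfies $I(u)\le1$ and $\Phi_\lambda(u)\ge\beta_{k+1}$. As $I$ and $\Phi_\lambda$ are even, the same holds for $-w$, and we may assume that $w\in X$. Then $\Phi(\gamma(w))=\Phi(u_\rho)\ge\alpha$ by \eqref{high}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{On the Palais--Smale condition}

\begin{lemma}\label{PS}
The functional $\Phi$ satisfies $(PS)$: if $\Phi(u_n)$ is bounded and $\Phi'(u_n)\to0$, then $(u_n)$ has a convergent subsequence in $E$.
\end{lemma}

\begin{proof}
For those $n$ with $\lambda J(u_n)\ge\theta I(u_n)$, Lemma~\ref{cone} gives
\[
-C\le\Phi(u_n)\le I(u_n)-mI(u_n)^{\ell_0/\ell}.
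\]
For the other $n$, \eqref{AR} and the choice of $\theta$ give
\begin{align*}
C+C\|u_n\|&\ge r\Phi(u_n)-\Phi'(u_n)u_n\\
&\ge(r-q)I(u_n)-(r-p)\lambda J(u_n)\ge\frac{r-q}{2}\,I(u_n).
\end{align*}
Since $\ell_0>\ell$ and $qI(u)\ge\|u\|^2-1$, the sequence is bounded.

Pass to a subsequence with $u_n\rightharpoonup u$. By \eqref{weak}, $I'(u_n)=\Phi'(u_n)+\lambda J'(u_n)+K'(u_n)$ converges in $E^*$. The elementary inequality $(|s|^{q-2}s-|t|^{q-2}t)(s-t)\ge2^{2-q}|s-t|^q$ then yields
\[
\|\nabla(u_n-u)\|_2^2+2^{2-q}\|u_n-u\|_{L^q_b}^q\le\big(I'(u_n)-I'(u)\big)(u_n-u)\to0.\qedhere
\]
\end{proof}

\subsection{Existence of a solution with positive energy}

We use the classical minimax principle in the following form.

\begin{proposition}[{\cite[Theorems 2.8 and 2.9]{W}}]\label{minimax}
Let $\Phi$ be a $C^1$ functional on a Banach space $E$ satisfying $(PS)$. Let $X_0$ be a closed subset of a compact metric space $X$, let $\gamma_0\in C(X,E)$, and set
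\[
c_*=\inf\Big\{\max_X\Phi\circ\gamma:\ \gamma\in C(X,E),\ \gamma=\gamma_0\text{ on }X_0\Big\}.
\]
If $c_*>\max_{X_0}\Phi\circ\gamma_0$, then $c_*$ is a critical value of $\Phi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{link} and Lemma~\ref{PS}, Proposition~\ref{minimax} applies with $c_*\ge\alpha>0$. A critical point at the level $c_*$ is a radial solution of \eqref{problem} with positive energy.
\end{proof}

\subsection{Multiplicity for odd nonlinearities}

Here the symmetric mountain pass theorem of Ambrosetti and Rabinowitz suffices.

\begin{proposition}[{\cite[Theorem 9.12 and its proof]{R86}}]\label{SMP}
Let $\Phi$ be an even $C^1$ functional on an infinite dimensional Banach space, satisfying $(PS)$ and $\Phi(0)=0$. Suppose that $\Phi$ has a positive lower bound on a sphere centered at $0$ in a closed subspace of finite codimension. Suppose also that, on each finite dimensional subspace, $\Phi\le0$ outside a bounded set. Then $\Phi$ has a sequence of critical values tending to $+\infty$.
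\end{proposition}

\begin{proof}[Proof of Theorem~\ref{multi}]
Now $\Phi$ is even, and it satisfies $(PS)$ by Lemma~\ref{PS}. Since $\inf_{\|u\|=1}I(u)>0$, Lemma~\ref{codim} shows that $\Phi$ has a positive lower bound on the unit sphere of $\ker\pi_n$ for large $n$. On a finite dimensional subspace all norms are equivalent, so \eqref{AR} gives
\[
\Phi(u)\le C\big(\|u\|^2+\|u\|^p+\|u\|^q\big)-C^{-1}\|u\|^r.
\]
As $r>q>p>2$, this is negative for large $\|u\|$. Proposition~\ref{SMP} applies, and we pass to an increasing subsequence of critical values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bahri and H. Berestycki, A perturbation method in critical point theory and applications, \emph{Trans. Amer. Math. Soc.} 267 (1981), 1--32.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, First order interpolation inequalities with weights, \emph{Compositio Math.} 53 (1984), 259--275.

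\bibitem{DL} M. Degiovanni and S. Lancelotti, Linking over cones and nontrivial solutions for $p$-Laplace equations with $p$-superlinear nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 907--919.

\bibitem{DR} P. Dr\'abek and S. B. Robinson, Resonance problems for the $p$-Laplacian, \emph{J. Funct. Anal.} 169 (1999), 189--200.

\bibitem{FR} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978), 139--174.

\bibitem{GPR} E. Gloss, K. Perera and B. Ribeiro, Inhomogeneous nonlinear Schr\"odinger equations with competing singular nonlinearities, arXiv:2601.02909.

\bibitem{MN} A. Mallick and H.-M. Nguyen, The Caffarelli--Kohn--Nirenberg inequalities for radial functions, \emph{C. R. Math. Acad. Sci. Paris} 361 (2023), 1175--1189.

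\bibitem{MMP} A. J. Marinho, C. Mercuri and K. Perera, New solutions to Schr\"odinger--Poisson--Slater equations in Coulomb--Sobolev spaces, arXiv:2602.12784.

\bibitem{MP} C. Mercuri and K. Perera, Variational methods for scaled functionals with applications to the Schr\"odinger--Poisson--Slater equation, arXiv:2411.15887.

\bibitem{P} K. Perera, A unifying zero-mass equation, arXiv:2609.26585.

\bibitem{PS} K. Perera and K. Silva, On a scaled abstract linking theorem with an application to the Schr\"odinger--Poisson--Slater equation, arXiv:2506.01165.

\bibitem{R82} P. H. Rabinowitz, Multiple critical points of perturbed symmetric functionals, \emph{Trans. Amer. Math. Soc.} 272 (1982), 753--769.

\bibitem{R86} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conference Series in Mathematics 65, Amer. Math. Soc., Providence, 1986.

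\bibitem{S} W. A. Strauss, Existence of solitary waves in higher dimensions, \emph{Comm. Math. Phys.} 55 (1977), 149--162.

\bibitem{SWW} J. Su, Z.-Q. Wang and M. Willem, Weighted Sobolev embedding with unbounded and decaying radial potentials, \emph{J. Differential Equations} 238 (2007), 201--219.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
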